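\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}

\title[Groups whose discrete and nowhere dense subsets are closed]{Topological groups whose discrete and nowhere dense subsets are closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

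\begin{document}

\begin{abstract}
Protasov asked whether ZFC provides a countable nondiscrete topological group in which all discrete subsets are closed, and Reznichenko and Sipacheva showed that it does not. We prove that the answer reverses as soon as countability is dropped. In ZFC, every uncountable abelian group admits a nondiscrete Hausdorff group topology in which all discrete subsets are closed; on $\R^n$ it can be chosen finer than the Euclidean one. Furthermore, if $2^\lambda=\lambda^+$ for at least one uncountable cardinal $\lambda$, then every abelian group of cardinality greater than $\lambda$ admits a nondiscrete Hausdorff group topology in which all nowhere dense subsets, and even all meager subsets, are closed. Hence the nonexistence of such groups would require large cardinals. In these groups a topological form of Hindman's theorem holds for the ideal of meager sets.
\end{abstract}

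\maketitle

\section{Introduction and main results}

Abelian groups are written additively, and topologies are Hausdorff unless we say otherwise. For a sequence $A=\{a_n:n\in\w\}$ in an abelian group put
$$\FS(A)=\Big\{\sum_{n\in F}a_n: F\subseteq\w \hbox{ is finite and nonempty}\Big\}.$$
We use Hindman's theorem~\cite{H} in the following form (see~\cite[Chapter 5]{HS}).

\begin{theorem}[Hindman]\label{Hindman}
Let $A=\{a_n:n\in\w\}$ be a sequence in an abelian group. For each finite coloring of $\FS(A)$ there are pairwise disjoint nonempty finite sets $F_i\subseteq\w$, $i\in\w$, such that the set $\FS(\{\sum_{n\in F_i}a_n:i\in\w\})$ is monochromatic.
\end{theorem}

Bardyla~\cite{B} recently showed that the sets of finite sums in Hindman's theorem can be kept away from a prescribed topologically small set. For instance, each nowhere dense set $C\subseteq\R^n$ has an open neighborhood $P$ with the following property: any finite coloring of $\Q^n\setminus P$ admits closed discrete sets $\FS(A)$ of one color whose union is somewhere dense. His proof uses an idempotent ultrafilter which is remote from all nowhere dense sets. He also observed that meager sets cannot be treated in this way in nondiscrete Polish groups.

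The strongest form of this phenomenon would be a group in which every small set is avoided, apart from zero, by an entire open subgroup. In the terminology of~\cite{B}, every ultrafilter on $G\setminus\{0\}$ converging to zero would then be remote. By homogeneity, all small sets in such a group are closed. This leads to the following notion of van Douwen~\cite{vD}.

\begin{definition}
A space is called {\em nodec} if all its nowhere dense subsets are closed.
\end{definition}

In a space without isolated points every discrete subset is nowhere dense. So in a nondiscrete nodec group all discrete subsets are closed. Malykhin~\cite{Ma} used Hindman's theorem and Martin's axiom to construct a countable group whose topology is maximal among the topologies without isolated points. This group is nodec; see~\cite{Ze} for the subsequent theory. Protasov asked whether a countable nondiscrete group in which all discrete subsets are closed exists in ZFC. The answer was found in~\cite{RS}.

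\begin{theorem}[Reznichenko, Sipacheva]\label{RS}
If there are no rapid ultrafilters, then every countable nondiscrete topological group contains a nonclosed discrete subset.
\end{theorem}

Since there are no rapid ultrafilters in Laver's model~\cite{Mi}, neither of the two properties can be realized in ZFC by a countable nondiscrete group. As far as we know, no ZFC example of any cardinality was available for either property. Our first main result shows that, for abelian groups and discrete subsets, countability is the only obstruction.

\begin{restatable}{theorem}{discretetheorem}\label{main}
Let $G$ be an uncountable abelian group and $\sigma$ be a second-countable, not necessarily Hausdorff, group topology on $G$. Then there exists a nondiscrete Hausdorff group topology $\tau\supseteq\sigma$ on $G$ with the following properties:
\begin{enumerate}[\rm(i)]
\item every discrete subset of $(G,\tau)$ is closed;
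\item every countable subset of $(G,\tau)$ is closed and discrete;
\item $(G,\tau)$ has an open hereditarily Lindel\"of subgroup of cardinality $\aleph_1$.
\end{enumerate}
Moreover, if $\sigma=\{\emptyset,G\}$, then the open subgroups form a base of $\tau$ at zero.
\end{restatable}

Theorem~\ref{main} is proved in ZFC. Its second corollary below also uses Theorem~\ref{RS}.

\begin{corollary}
The Euclidean topology of $\R^n$, $n\geq1$, can be refined to a nondiscrete group topology in which every discrete subset is closed.
\end{corollary}

\begin{corollary}
Assume that there are no rapid ultrafilters. An abelian group admits a nondiscrete group topology in which every discrete subset is closed if and only if it is uncountable.
\end{corollary}

Our second main result concerns nowhere dense sets. Its hypothesis may be satisfied at any regular uncountable cardinal, however large.

\begin{restatable}{theorem}{nodectheorem}\label{nodec}
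Let $\theta$ be a regular uncountable cardinal such that $\diamondsuit_\theta$ holds. Then every abelian group $G$ with $|G|\geq\theta$ admits a nondiscrete Hausdorff group topology with the following properties:
\begin{enumerate}[\rm(i)]
\item the open subgroups form a base at zero, and one of them has cardinality $\theta$;
\item the intersection of fewer than $\theta$ open sets is open;
\item the union of fewer than $\theta$ nowhere dense sets is closed and discrete.
\end{enumerate}
In particular, $G$ is nodec and all its meager subsets are closed.
\end{restatable}

Shelah~\cite{Sh} proved that $2^\lambda=\lambda^+$ implies $\diamondsuit_{\lambda^+}$ for every uncountable cardinal $\lambda$. This gives the following.

\begin{restatable}{corollary}{gchcorollary}\label{gch}
If $2^\lambda=\lambda^+$ for some infinite cardinal $\lambda$, then there exists a nondiscrete nodec topological group. If no such group exists, then there is an inner model with a measurable cardinal.
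\end{restatable}

Thus nondiscrete nodec groups exist in every set-generic extension of $L$, whichever special ultrafilters on $\w$ are destroyed there. For example, in Laver's model over $L$ we have $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. In that model $\R^n$ admits a nondiscrete nodec group topology, although no countable group does. We do not obtain a nodec group in ZFC alone. Proposition~\ref{barrier} explains what removing the hypothesis from Theorem~\ref{nodec} would involve.

The proof of Theorem~\ref{main} is based on Moore's oscillation theorem~\cite{Mo}. Peng and Wu~\cite{PW} used that theorem to build the first hereditarily Lindel\"of nonseparable group in ZFC. We borrow from them the idea of composing the oscillation with a function that has one singular point. What is new here is that we control exact values of homomorphisms into a discrete group. This makes countable sets closed, and it works for torsion groups too. In the proof of Theorem~\ref{nodec}, a spare coordinate of a product is spent on each nowhere dense set, as Juh\'asz, Soukup and Szentmikl\'ossy~\cite{JSS} did for spaces. The difficulty for groups is that this coordinate has to be a homomorphism.

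Section~\ref{2} is devoted to Theorem~\ref{main}, and Section~\ref{3} to Theorem~\ref{nodec} and Corollary~\ref{gch}. In Section~\ref{4} we derive a version of Hindman's theorem for the meager ideal and discuss the limits of the two constructions.

\section{Oscillations and the proof of Theorem~\ref{main}}\label{2}

From now on, $\Lambda$ denotes either $\Z$ or $\Z/p\Z$ for a prime $p$, and $K$ is the field of fractions of $\Lambda$. For a cardinal $\kappa$, the free $\Lambda$-module with basis $\{e_\alpha:\alpha<\kappa\}$ is denoted by $\Lambda^{(\kappa)}$. The $K$-vector space with basis $\{f_\alpha:\alpha<\kappa\}$ is denoted by $K^{(\kappa)}$.

\begin{lemma}[Folklore]\label{free}
Let $\kappa$ be a regular uncountable cardinal and $G$ be an abelian group with $|G|\geq\kappa$. Then $G$ contains a copy of $\Lambda^{(\kappa)}$ for some $\Lambda$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal independent set of elements of infinite or prime order. The subgroup generated by $S$ is essential in $G$. Hence $G$ embeds into its divisible hull, which has cardinality at most $|S|+\aleph_0$. It follows that $|S|\geq\kappa$, and so $\kappa$ elements of $S$ have the same order.
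\end{proof}

For a finite set $a\subseteq\w_1$, let $a(0)<a(1)<\ldots$ be its increasing enumeration. For nonempty finite sets $a,b$ we write $a<b$ if $\max a<\min b$. The next result is \cite[Theorem 4.3]{Mo}. We need no other property of the function $\osc$.

\begin{theorem}[Moore]\label{moore}
There is a function $\osc:\{(\alpha,\beta):\alpha<\beta<\w_1\}\to\w$ with the following property. Let $k,l,L\geq 1$, and let $\mathcal A\subseteq[\w_1]^k$ and $\mathcal B\subseteq[\w_1]^l$ be uncountable families, each consisting of pairwise disjoint sets. Then there are $a\in\mathcal A$ and $b_0,\ldots,b_{L-1}\in\mathcal B$ such that for all $i<k$, $j<l$ and $m<L$ we have $a<b_m$ and
$$\osc(a(i),b_m(j))=\osc(a(i),b_0(j))+m.$$
\end{theorem}

Theorem~\ref{moore} shifts all the values $\osc(a(i),b_0(j))$ at once, but it says nothing about the values themselves. We therefore need a function whose linear combinations can be prescribed by a common shift, uniformly in the starting points.

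Let $\T=\R/\Z$, and let $V=K^{(\w)}$ carry the discrete topology. There are only countably many continuous maps $2^\w\to V$. List them as $\{g_n:n\geq1\}$ so that each map appears infinitely often. Define $\Phi:\T\times2^\w\to V$ by $\Phi(0,y)=0$ and
$$\Phi(x+\Z,y)=g_n(y)\qquad\hbox{whenever } \frac1{n+1}\leq x<\frac1n.$$

\begin{lemma}\label{step}
Let $l\geq1$, let $\bar y=(y_j)_{j<l}$ be a tuple of distinct points of $2^\w$, let $c_0,\ldots,c_{l-1}\in\Lambda\setminus\{0\}$, and let $v\in V$. Then there exist $\varepsilon>0$ and a neighborhood $N$ of $\bar y$ in $(2^\w)^l$ with the following property. For every $(d_j)_{j<l}\in\T^l$ there is an open arc $I\subseteq\T$ of length $\varepsilon$ such that
$$\sum_{j<l}c_j\Phi(x+d_j,y'_j)=v\qquad\hbox{for all }x\in I\hbox{ and }(y_j')_{j<l}\in N.$$
\end{lemma}

\begin{proof}
Let $D=\{1/n+\Z:n\geq1\}$. This is a closed subset of $\T$ whose only accumulation point is $0$. The map $\Phi$ is locally constant on $(\T\setminus D)\times2^\w$.

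Fix $\bar d=(d_j)_{j<l}$ and put $M=\{j<l:d_j\neq d_0\}$. Choose $\eta\in(0,1)$ such that for each $j\in M$ the arc $(d_j-d_0)+(0,\eta)$ misses $D$. Then the element
$$w=\sum_{j\in M}c_j\Phi(u+d_j-d_0,y_j)$$
does not depend on $u\in(0,\eta)$. The points $y_j$ are distinct and $c_0$ is invertible in $K$. Hence there is $n$ with $1/n<\eta$ such that
$$g_n(y_0)=c_0^{-1}(v-w)\qquad\hbox{and}\qquad g_n(y_j)=0\ \hbox{ for }0<j<l.$$
Take $u\in(\frac1{n+1},\frac1n)$ and put $x_0=u-d_0$. For $j\notin M$ we have $\Phi(x_0+d_j,y_j)=g_n(y_j)$. Therefore
$$\sum_{j<l}c_j\Phi(x_0+d_j,y_j)=(v-w)+w=v.$$
None of the points $x_0+d_j$ lies in $D$. So the sum remains equal to $v$ on some product $I_{\bar d}\times U_{\bar d}\times N_{\bar d}$, where $I_{\bar d}$ is an open arc around $x_0$, and $U_{\bar d}$, $N_{\bar d}$ are open neighborhoods of $\bar d$ and $\bar y$, respectively.

Finitely many sets $U_{\bar d}$ cover the compact space $\T^l$. Let $\varepsilon$ be the least length of the corresponding arcs $I_{\bar d}$, and let $N$ be the intersection of the corresponding sets $N_{\bar d}$.
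\end{proof}

Fix distinct points $y_\beta\in2^\w$, $\beta<\w_1$. Fix also real numbers $z_\alpha$, $\alpha<\w_1$, which together with $1$ are linearly independent over $\Q$, and regard them as points of $\T$. For each $\alpha<\w_1$ choose an injection $\varphi_\alpha:\alpha+1\to\w$. Put $H=\Lambda^{(\w_1)}$ and define homomorphisms $h_\alpha:H\to V$, $\alpha<\w_1$, by
$$h_\alpha(e_\beta)=\begin{cases} f_{\varphi_\alpha(\beta)} &\hbox{if }\beta\leq\alpha,\\ \Phi\big(\osc(\alpha,\beta)\,z_\alpha,\ y_\beta\big) &\hbox{if }\beta>\alpha.\end{cases}$$
For a finite set $a\subseteq\w_1$ let $W_a=\{x\in H:h_\alpha(x)=0\hbox{ for all }\alpha\in a\}$.

\begin{proposition}\label{key}
Let $\{x_\xi:\xi<\w_1\}$ be distinct elements of $H$, and let $\{a_\xi:\xi<\w_1\}$ be finite subsets of $\w_1$. Then there are $\xi<\eta$ such that $x_\eta\in x_\xi+W_{a_\xi}$.
\end{proposition}

\begin{proof}
The sets $\Lambda$ and $V$ are countable. By the $\Delta$-system lemma and the pigeonhole principle, after passing to an uncountable subfamily we may assume the following:
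\begin{enumerate}[\rm(1)]
\item the sets $a_\xi$ form a $\Delta$-system with root $a^*$, and all the sets $a'_\xi=a_\xi\setminus a^*$ have the same size $k$;
\item for each $\alpha\in a^*$ the value $h_\alpha(x_\xi)$ does not depend on $\xi$;
\item $x_\xi=r+\sum_{j<l}c_je_{b_\xi(j)}$, where $r\in H$, $l\geq1$ and $c_j\in\Lambda\setminus\{0\}$ do not depend on $\xi$, and the sets $b_\xi\in[\w_1]^l$ are pairwise disjoint;
\item $a'_\xi\cup b_\xi<a'_\eta\cup b_\eta$ whenever $\xi<\eta$;
\item for each $i<k$ the value $v_i=h_{a'_\xi(i)}(x_\xi-r)$ does not depend on $\xi$.
\end{enumerate}
If $k=0$, then we are done by (2). So let $k\geq1$.

Put $\bar y_\xi=(y_{b_\xi(j)})_{j<l}$. Since $(2^\w)^l$ is second-countable, one of these tuples, say $\bar y$, is a condensation point of the set of all of them. Apply Lemma~\ref{step} to $\bar y$, to the coefficients $c_j$ and to each of the vectors $v_i$. We obtain $\varepsilon$ and $N$ which work for all $i<k$. Thinning out again, we assume that $\bar y_\xi\in N$ for all $\xi$.

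By Kronecker's theorem, the nonnegative multiples of $\bar z_\xi=(z_{a'_\xi(i)})_{i<k}$ are dense in $\T^k$. By compactness, there is $L$ such that the set $\{m\bar z_\xi:m<L\}$ meets every product of $k$ open arcs of length $\varepsilon$. After one more thinning, $L$ does not depend on $\xi$.

Split the remaining indices into disjoint uncountable sets $X$ and $Y$. Apply Theorem~\ref{moore} to the families $\{a'_\xi:\xi\in X\}$ and $\{b_\eta:\eta\in Y\}$. It yields $\xi\in X$ and $\eta_0,\ldots,\eta_{L-1}\in Y$ such that, writing $\alpha_i=a'_\xi(i)$ and $o_{ij}=\osc(\alpha_i,b_{\eta_0}(j))$, we have
$$a'_\xi<b_{\eta_m}\qquad\hbox{and}\qquad\osc(\alpha_i,b_{\eta_m}(j))=o_{ij}+m$$
for all $i<k$, $j<l$ and $m<L$. Since $\eta_m\neq\xi$, condition (4) gives $\eta_m>\xi$.

For each $i<k$ let $I_i$ be the arc given by Lemma~\ref{step} for the vector $v_i$ and the points $d_j=o_{ij}z_{\alpha_i}$, $j<l$. Choose $m<L$ such that $mz_{\alpha_i}\in I_i$ for all $i<k$, and put $\eta=\eta_m$. Then for each $i<k$,
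$$h_{\alpha_i}(x_\eta-r)=\sum_{j<l}c_j\Phi\big(mz_{\alpha_i}+o_{ij}z_{\alpha_i},\ y_{b_\eta(j)}\big)=v_i=h_{\alpha_i}(x_\xi-r).$$
Together with (2), this shows that $h_\alpha(x_\eta)=h_\alpha(x_\xi)$ for all $\alpha\in a_\xi$.
\end{proof}

We now recall the first main result and prove it.

\discretetheorem*

\begin{proof}
By Lemma~\ref{free}, we may regard $H=\Lambda^{(\w_1)}$ as a subgroup of $G$. Let $\tau$ be the group topology on $G$ whose base at zero consists of the sets $W_a\cap U$, where $a\subseteq\w_1$ is finite and $0\in U\in\sigma$. Then $\tau\supseteq\sigma$, and the subgroup $H=W_\emptyset$ is open. If $\sigma=\{\emptyset,G\}$, then this base consists of subgroups.

Let $A\subseteq G$ be countable and $x\in G$. The countable set $(A-x)\cap H$ lies in the span of $\{e_\beta:\beta\leq\alpha\}$ for some $\alpha<\w_1$, and $h_\alpha$ is injective on this span. Hence $(x+W_{\{\alpha\}})\cap A\subseteq\{x\}$. This proves (ii). In particular, points are closed, so $\tau$ is Hausdorff.

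Suppose that $H$ is not hereditarily Lindel\"of. Then there are points $x_\xi\in H$, $\xi<\w_1$, with neighborhoods $O_\xi$ such that $x_\eta\notin O_\xi$ whenever $\xi<\eta$. We may take $O_\xi=(x_\xi+W_{a_\xi})\cap U_\xi$, where $U_\xi$ belongs to a fixed countable base of $\sigma$. Passing to an uncountable subfamily, we assume that all the sets $U_\xi$ are equal. Proposition~\ref{key} now gives $\xi<\eta$ with $x_\eta\in O_\xi$, a contradiction. This proves (iii). Since $H$ is uncountable and Lindel\"of, $\tau$ is not discrete.

Finally, let $A\subseteq G$ be discrete. By (iii), $A$ meets each coset of $H$ in a countable set, and this set is closed by (ii). The cosets of $H$ form an open partition of $G$, so $A$ is closed.
\end{proof}

\section{Generic points and the proof of Theorem~\ref{nodec}}\label{3}

In this section $\theta$ is a regular uncountable cardinal for which $\diamondsuit_\theta$ holds. Then $\theta^{<\theta}=\theta$. We now put $H=\Lambda^{(\theta)}$ and $V=K^{(\theta)}$. For $\delta<\theta$ let $H_\delta$ be the span of $\{e_\beta:\beta<\delta\}$, and let $V_\delta$ be the span of $\{f_\beta:\beta<\delta\}$. Both sets have cardinality less than $\theta$.

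We use the following form of $\diamondsuit_\theta$. There are sets $Y^\delta_i\subseteq\delta$ and vectors $v^\delta_i\in V_\delta$, where $i<\delta<\theta$, such that:
\begin{itemize}
\item[($\diamondsuit$)] for all $Y_i\subseteq\theta$ and $v_i\in V$, $i<\theta$, there are stationarily many $\delta<\theta$ with $Y_i^\delta=Y_i\cap\delta$ and $v_i^\delta=v_i$ for every $i<\delta$.
\end{itemize}
It follows from the usual form by coding. Indeed, a bijection of $\theta$ onto the disjoint union of $\theta\times\theta$ and $\theta\times V$ maps $\delta$ onto the disjoint union of $\delta\times\delta$ and $\delta\times V_\delta$ for club many $\delta$.

Put $\kappa=2^\theta$ and fix distinct sets $X_t\subseteq\theta$, $t<\kappa$. Let $\PP$ be the set of all partial functions from $\kappa$ to $V$ of cardinality less than $\theta$, ordered by extension. We call its elements {\em conditions}. The union of a chain of fewer than $\theta$ conditions is a condition. Since $\theta^{<\theta}=\theta$, the $\Delta$-system lemma shows that every antichain in $\PP$ has cardinality at most $\theta$ (see~\cite[Chapter VII]{Ku}). Hence $\PP$ has at most $\kappa$ maximal antichains. As $\cf\kappa>\theta$, we can list all of them, with repetitions, as $\{A_t:t<\kappa\}$ in such a way that
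\begin{equation}\label{below}
\dom a\subseteq t\qquad\hbox{for all }a\in A_t.
\end{equation}
To do so, list each maximal antichain cofinally often, and replace the entries that violate~\eqref{below} by $\{\emptyset\}$.

We define homomorphisms $h_t:H\to V$ by recursion on $t<\kappa$. Assume that $h_s$ has been defined for all $s<t$. We say that $x\in H$ {\em meets} $A_t$ if there is $a\in A_t$ such that $h_s(x)=a(s)$ for all $s\in\dom a$. This makes sense by~\eqref{below}.

\begin{definition}\label{good}
An ordinal $\delta<\theta$ is called {\em $t$-good} if
\begin{enumerate}[\rm(a)]
\item $X_t\cap\delta=Y_i^\delta$ for some $i<\delta$;
\item every $x\in H_{\delta+1}\setminus H_\delta$ meets $A_t$.
\end{enumerate}
\end{definition}

If $\delta$ is $t$-good, put $h_t(e_\delta)=v_i^\delta$, where $i$ is the least witness to (a). Otherwise put $h_t(e_\delta)=f_\delta$. This completes the recursion. Note that $h_t(H_\delta)\subseteq V_\delta$ for every $\delta<\theta$.

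\begin{lemma}\label{kernel}
Every nonzero element of $\ker h_t$ meets $A_t$.
\end{lemma}

\begin{proof}
Write a nonzero $x\in\ker h_t$ as $x=ce_\delta+w$, where $c\in\Lambda\setminus\{0\}$ and $w\in H_\delta$. If $\delta$ were not $t$-good, then $h_t(x)\in cf_\delta+V_\delta$, and this set does not contain zero. So $\delta$ is $t$-good, and $x$ meets $A_t$ by (b).
\end{proof}

For $p\in\PP$ put
$$[p]=\{x\in H:h_t(x)=p(t)\hbox{ for all }t\in\dom p\}.$$
The next statement is the heart of the construction. We build a sufficiently generic point outside $H$, and then use ($\diamondsuit$) to find a generator which imitates it.

\begin{proposition}\label{dense}
The set $[p]$ is nonempty for every $p\in\PP$.
\end{proposition}

\begin{proof}
Choose $J\subseteq\kappa$ of cardinality $\theta$ such that $\dom p\subseteq J$, and $\dom a\subseteq J$ whenever $t\in J$ and $a\in A_t$. Fix an injective enumeration $J=\{t_i:i<\theta\}$ and put $J_\delta=\{t_i:i<\delta\}$.

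Consider a triple $(t,c,w)\in J\times(\Lambda\setminus\{0\})\times H$ and a condition $q$ with $\dom q\subseteq J$. The function $s\mapsto cq(s)+h_s(w)$ on $\dom q$ is a condition, so it is compatible with some $a\in A_t$. Therefore
$$q\cup\big\{\big(s,\ c^{-1}(a(s)-h_s(w))\big):s\in\dom a\big\}$$
is a condition which extends $q$, and its domain lies in $J$. There are $\theta$ such triples. Starting from $p$, we treat them one after another and take unions at limit steps. Extending the final union arbitrarily, we obtain a function $g:J\to V$ with $p\subseteq g$ and, for each triple, an element $a_{t,c,w}\in A_t$ such that
\begin{equation}\label{generic}
cg(s)+h_s(w)=a_{t,c,w}(s)\qquad\hbox{for all }s\in\dom a_{t,c,w}.
\end{equation}

Since $\theta$ is regular and uncountable, club many $\delta<\theta$ satisfy the following:
\begin{enumerate}[\rm(1)]
\item $\dom p\subseteq J_\delta$;
\item the sets $X_t\cap\delta$, $t\in J_\delta$, are pairwise distinct;
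\item $\dom a_{t,c,w}\subseteq J_\delta$ for all $t\in J_\delta$, $c\in\Lambda\setminus\{0\}$ and $w\in H_\delta$.
\end{enumerate}
By ($\diamondsuit$), we can choose such a $\delta$ with $Y_i^\delta=X_{t_i}\cap\delta$ and $v_i^\delta=g(t_i)$ for all $i<\delta$.

We claim that $h_t(e_\delta)=g(t)$ for every $t\in J_\delta$. We argue by induction on the ordinal $t$. Let $t=t_i\in J_\delta$, and assume that the claim holds for all $s\in J_\delta$ with $s<t$. By (2), $i$ is the unique witness to condition (a) of Definition~\ref{good}. To check (b), take any $x=ce_\delta+w$ with $c\neq0$ and $w\in H_\delta$, and let $s\in\dom a_{t,c,w}$. We have $s\in J_\delta$ by (3), and $s<t$ by~\eqref{below}. The inductive hypothesis and~\eqref{generic} give
$$h_s(x)=cg(s)+h_s(w)=a_{t,c,w}(s).$$
Thus $x$ meets $A_t$. Hence $\delta$ is $t$-good, and $h_t(e_\delta)=v_i^\delta=g(t)$. This proves the claim. By (1), we get $e_\delta\in[p]$.
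\end{proof}

Everything is now ready for the second main result.

\nodectheorem*

\begin{proof}
By Lemma~\ref{free}, we may regard $H=\Lambda^{(\theta)}$ as a subgroup of $G$. Endow $G$ with the group topology whose base at zero consists of the subgroups
$$W_F=\{x\in H:h_t(x)=0\hbox{ for all }t\in F\},\qquad F\subseteq\kappa,\ |F|<\theta.$$
Property (i) is immediate, and (ii) follows from the regularity of $\theta$. The sets $[p]$, $p\in\PP$, form a base of the open subgroup $H$.

Any condition $p$ has two extensions which disagree at some coordinate. By Proposition~\ref{dense}, they determine disjoint nonempty subsets of $[p]$. So $H$ has no isolated points.

Let $x\in H\setminus\{0\}$. Every condition has an extension $q$ with $x\notin[q]$. Hence some maximal antichain $A_t$ consists of such conditions $q$. Then $x$ does not meet $A_t$, and Lemma~\ref{kernel} gives $x\notin W_{\{t\}}$. Therefore the topology is Hausdorff.

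Let $C\subseteq G$ be nowhere dense and $p\in\PP$. By Proposition~\ref{dense}, the open set $[p]$ is nonempty. So it contains a set $x+W_F$ disjoint from $C$, and we may assume that $\dom p\subseteq F$. This set equals $[q]$, where $q=(h_t(x))_{t\in F}$ extends $p$. Thus the conditions $q$ with $[q]\cap C=\emptyset$ are dense in $\PP$, and some maximal antichain $A_t$ consists of them. No element of $C\cap H$ meets $A_t$. By Lemma~\ref{kernel},
$$W_{\{t\}}\cap C\subseteq\{0\}.$$

Now let $\{C_i:i<\mu\}$ be nowhere dense sets, where $\mu<\theta$, and let $x\in G$. For each $i<\mu$ apply the previous paragraph to $C_i-x$, obtaining some $s_i<\kappa$. Put $F=\{s_i:i<\mu\}$. Then the neighborhood $x+W_F$ contains no point of $\bigcup_{i<\mu}C_i$ other than $x$. This proves (iii).
\end{proof}

\gchcorollary*

\begin{proof}
If $\lambda$ is uncountable, then $\diamondsuit_{\lambda^+}$ holds by~\cite{Sh}, and Theorem~\ref{nodec} applies. If $\lambda=\aleph_0$, then Martin's axiom holds. Hence Malykhin's maximal group~\cite{Ma} exists, and maximal spaces are nodec~\cite{vD}.

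Assume that there is no nondiscrete nodec group. By the first part, $2^\lambda>\lambda^+$ for $\lambda=\beth_\w$, so the singular cardinal hypothesis fails. By the Dodd--Jensen covering theorem~\cite{DJ}, this failure yields an inner model with a measurable cardinal.
\end{proof}

\section{Applications to finite colorings and limits of the method}\label{4}

In the groups of Theorem~\ref{nodec}, we can prove a counterpart of the theorem of~\cite{B} described in the introduction. Here the avoided set may be meager, and all the sets of finite sums are found inside one open subgroup.

\begin{theorem}\label{coloring}
Let $G$ carry a topology as in Theorem~\ref{nodec}, and let $C\subseteq G$ be meager. Then there is an open subgroup $W$ with $W\cap C\subseteq\{0\}$ such that for every finite coloring of $W\setminus\{0\}$ there exists a family $\mathcal A$ of injective sequences with the following properties:
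\begin{enumerate}[\rm(i)]
\item for each $A\in\mathcal A$, the set $\FS(A)$ lies in $W\setminus\{0\}$ and is closed and discrete in $G$;
\item the set $\bigcup_{A\in\mathcal A}\FS(A)$ is monochromatic;
\item the sets $\FS(A)$, $A\in\mathcal A$, are pairwise disjoint;
\item the set $\bigcup_{A\in\mathcal A}\FS(A)$ is nonmeager in every neighborhood of zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Meager subsets of $G$, and in particular countable ones, are closed and discrete. This gives the subgroup $W$. It also shows that every open subgroup is uncountable.

Fix a finite coloring of $W\setminus\{0\}$. For each color $i$ choose a maximal family $\mathcal A_i$ of injective sequences whose sets of finite sums lie in $W\setminus\{0\}$, have color $i$, and are pairwise disjoint. Put $S_i=\bigcup_{A\in\mathcal A_i}\FS(A)$. Each family $\mathcal A_i$ satisfies (i)--(iii).

Suppose that none of them satisfies (iv). Then there is an open subgroup $W'\subseteq W$ which meets $\bigcup_iS_i$ in a meager set. This set is closed and omits zero, so we may shrink $W'$ to miss it. By Lemma~\ref{free}, $W'$ contains an infinite independent sequence. Theorem~\ref{Hindman}, applied to this sequence, gives an injective sequence $A$ such that $\FS(A)\subseteq W'\setminus\{0\}$ has a single color $i$. This contradicts the maximality of $\mathcal A_i$.
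\end{proof}

We finish by explaining why neither construction directly gives a nodec group in ZFC. If the hereditarily Lindel\"of subgroup from Theorem~\ref{main} were nodec, then all its nowhere dense subsets would be discrete, hence countable. It would thus be an uncountable Luzin space. Kunen~\cite{KuL} proved that no such space exists under Martin's axiom and the negation of the continuum hypothesis. For Theorem~\ref{nodec} we have the following.

\begin{proposition}\label{barrier}
Let $\theta$ be a regular uncountable cardinal. If some nondiscrete group satisfies conditions {\rm(i)--(iii)} of Theorem~\ref{nodec}, then there is an atomless forcing which adds no reals and preserves all cardinals.
\end{proposition}

\begin{proof}
Let $H$ be an open subgroup of cardinality $\theta$, and let $\mathbb B$ be its algebra of regular open sets. It is atomless, because $H$ is Hausdorff and has no isolated points. Its antichains have cardinality at most $\theta$.

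Consider fewer than $\theta$ maximal antichains of $\mathbb B$. By (iii), the points which lie in a member of each of them form a dense set. By (ii), each such point has a neighborhood contained in a member of each antichain. So the antichains have a common refinement, and $\mathbb B$ adds no new sequences of ordinals of length less than $\theta$. Together with the chain condition, this proves the statement.
\end{proof}

Foreman's maximality principle~\cite{FMS} asserts that every nontrivial forcing adds a real or collapses a cardinal. To our knowledge, its consistency is an open problem. By Proposition~\ref{barrier}, a ZFC proof that the conclusion of Theorem~\ref{nodec} holds for some $\theta$ would refute this principle. We do not know whether a nondiscrete nodec group of a different kind exists in ZFC.

\end{document}
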